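# Fast sampling and evaluation of $\mathcal G$-Wishart normalising constants on all graphs via triangular transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian inference for Gaussian graphical models requires samples from the $\mathcal G$-Wishart distribution and values of its normalising constant. Outside special classes of graphs, the methods in use for both tasks come without guarantees. We introduce a Gibbs sampler that updates one row of the precision matrix at a time and favours rows with a large entry on the diagonal of the inverse. For the standard prior on any graph with $p$ vertices and maximum degree $\Delta$, it mixes from a cold start in $p(\Delta+1)$ updates, up to logarithmic factors. For bounded degree this is optimal up to those factors. For arbitrary scale matrices, we estimate the normalising constant to any relative accuracy, with a number of updates that is nearly quadratic in $p$ when the degree and the conditioning are bounded. We also give an exact sampler for all graphs that runs in expected polynomial time. The results hold for $\delta\ge3$, which includes the default prior and all its posteriors.

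## 1 Introduction

A Gaussian graphical model is a family of normal distributions whose precision matrices have zeros prescribed by a graph. Its conjugate prior is the $\mathcal G$-Wishart distribution [19]. To compare graphs, one must either integrate this distribution or sample from it. Both are easy for chordal graphs and have been the main computational obstacle for all others.

### 1.1 The $\mathcal G$-Wishart normalising constant

Let $\mathcal G$ be a graph on $\{1,\dots,p\}$ with edge set $\mathcal E$. Write $\mathbb S^p_{++}(\mathcal G)$ for the cone of positive definite matrices $K$ with $K_{uv}=0$ whenever $u\neq v$ are not adjacent. Following Wong, Moffa and Kuipers [27], we put $\beta=(\delta-2)/2$ and
$$\mathcal I_{\mathcal G}(\beta,D)=\int_{\mathbb S^p_{++}(\mathcal G)}\det(K)^\beta e^{-\operatorname{tr}(KD)}\,\mathrm dK,$$
where $D$ is positive definite. The normalised integrand is the $\mathcal G$-Wishart density, denoted by $\Pi$. The marginal likelihood of $\mathcal G$ is an explicit multiple of a ratio of two such integrals.

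Throughout, $\beta\ge\frac12$, that is, $\delta\ge3$. Rescaling the rows and columns of $K$ changes $\mathcal I_{\mathcal G}$ by an explicit factor, so we assume that $D$ has unit diagonal. We write $\lambda\in(0,1]$ for its smallest eigenvalue, and set
$$d=p+|\mathcal E|,\qquad N=p\beta+d .$$
The maximum degree is $\Delta$, and $\chi\le\Delta+1$ is the number of colours in a given proper colouring of $\mathcal G$.

### 1.2 Known results

The constant is explicit for chordal graphs [5] and factorises over prime components [19]. Uhler, Lenkoski and Richards [23] expressed it in general through nested series. Wong, Moffa and Kuipers [27] used Fourier analysis to obtain formulae or low-dimensional integrals for further classes, mostly with $D=I$. For general graphs there are

- (A1) importance samplers [2, 27], with no polynomial bound on their variance;
- (A2) closed-form approximations [16, 19], which are not exact in general [28];
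- (A3) general algorithms for log-concave functions [4, 9, 10, 13].

The methods in (A3) run in polynomial time, since $\Pi$ is log-concave. However, the bounds we know for them are at least quadratic in $d$ for a single approximate sample, and each step evaluates a determinant. A recent account describes the computation of the constant for general graphs as still lacking a viable method [6].

### 1.3 Bayesian inference for undirected graphs

Samplers over graphs usually avoid the posterior constant. They then need either ratios of prior constants [16], or independent draws from the prior for use in an exchange algorithm [24, 26]. These draws have commonly been taken from the direct sampler of Lenkoski [12]. Tjelmeland and Kvaløy [21] gave strong statistical evidence that this sampler does not have the $\mathcal G$-Wishart law, and noted that no other sampler was known for general graphs. Block Gibbs samplers [18, 26] have the correct stationary law, but we know of no quantitative bound on their mixing time.

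### 1.4 Our contribution

Our algorithms are built from *row updates*, which resample one row and column of $K$ in $O(p^2+\Delta^3)$ operations. We count real arithmetic operations and uniform, Gaussian and gamma variates at unit cost. For $\varepsilon\in(0,\frac12)$, let
$$r=\big\lceil 25+12\log\big(N/(\lambda\varepsilon)\big)\big\rceil .$$
The notation $\tilde O$ hides powers of $r$.

**Theorem 1.1.** *For every graph $\mathcal G$, the sampler of Section 2.4 returns a matrix whose law is within total variation distance $\varepsilon$ of $\Pi$. The expected number of row updates is*

1. *$O\big(pr+p(\Delta+1)r^2/\beta\big)$ if $D=I$;*
2. *$O\big(\chi r^2\sum_v m_v/\beta\big)$ for arbitrary $D$, given any numbers $m_v\ge\mathbb E_\Pi K_{vv}$.*

*The true means sum to at most $N/\lambda$. In particular, $m_v=N/\lambda$ is always admissible.*

It takes $p$ updates merely to touch every diagonal entry. For bounded degree, part 1 is therefore optimal up to logarithms, and a prior sample costs $\tilde O(p^3)$ operations, about as much as inverting a dense matrix.

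**Theorem 1.2.** *For every graph $\mathcal G$ and every $D$, a randomised algorithm computes $\log\mathcal I_{\mathcal G}(\beta,D)$ to additive error $\varepsilon$, with probability at least $\frac34$, using*
$$\tilde O\big(\chi d^2/(\lambda\varepsilon^2)\big)$$
*row updates. If $D=I$, then $\tilde O\big(dp(\Delta+1)/\varepsilon^2\big)$ updates also suffice.*

For $n$ standardised observations and the identity prior scale, the posterior has $\lambda\ge1/(n+1)$. Theorem 1.2 thus approximates the marginal likelihood of every graph in time polynomial in $p$, $n$ and $1/\varepsilon$. The prior ratio for a single edge is cheaper still (Corollary 5.3).

**Theorem 1.3.** *For every graph $\mathcal G$ and every $D$, a sample with law exactly $\Pi$ can be generated in expected time polynomial in $p$, $\beta$ and $1/\lambda$.*

All three results rest on the entropy inequality of Theorem 3.1. Its starting point is due to Ascolani, Lavenant and Zanella [1], who analysed Gibbs samplers by applying a triangular transport map one block at a time. Their theorem needs a strongly convex and smooth potential. Ours is neither: its Hessian tends to zero at infinity and blows up at the boundary of the cone. For the default value $\delta=3$, that Hessian is not even integrable. We overcome this by selecting rows at state-dependent rates, a device related to tempered Gibbs sampling [29], and by moving each row along a curve that stays inside the cone.

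## 2 Preliminaries

We write $\mathcal N(v)$ for the neighbours of $v$, $M[S]$ for a principal submatrix, $\|\cdot\|$ for the operator norm and $\preceq$ for the semidefinite order. Gamma distributions have unit rate. Measures and their Lebesgue densities share a symbol.

### 2.1 Row updates

Fix $v$ and let $\Sigma=K^{-1}$. Let $K_{-v}$ be $K$ without row and column $v$, and put
$$k=(K_{uv})_{u\in\mathcal N(v)},\quad D_v=(D_{uv})_{u\in\mathcal N(v)},\quad B=K_{-v}^{-1}[\mathcal N(v)],\quad s=s_v=K_{vv}-k^{\mathsf T}Bk .$$
Then $\det K=s\det K_{-v}$ and
$$\operatorname{tr}(KD)=\operatorname{tr}(K_{-v}D_{-v})+s+k^{\mathsf T}Bk+2k^{\mathsf T}D_v .\tag{1}$$
Under $\Pi$, given $K_{-v}$, the variables $s$ and $k$ are therefore independent, with
$$s\sim\mathrm{Gamma}(\beta+1),\qquad k\sim\mathrm{Normal}\big(-B^{-1}D_v,\tfrac12B^{-1}\big).\tag{2}$$
This is the familiar column-wise conditional; compare [25].

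Let $h$ be $K_{-v}^{-1}$ applied to $k$ padded with zeros. Block inversion gives
$$\Sigma_{vv}=1/s,\qquad\Sigma_{-v,v}=-h/s,\qquad\Sigma_{-v}=K_{-v}^{-1}+hh^{\mathsf T}/s .\tag{3}$$
Hence $B_{uu}\le\Sigma_{uu}$. Also $B^{-1}\preceq K[\mathcal N(v)]$, because $B^{-1}$ is a Schur complement. By (3), a row can be resampled, and $\Sigma$ kept up to date, in $O(p^2+\Delta^3)$ operations.

### 2.2 Elementary bounds

**Lemma 2.1.** *Let $K\sim\Pi$.*

- *(a) $X=\operatorname{tr}(KD)$ is $\mathrm{Gamma}(N)$ and independent of $K/X$. Moreover, $\sum_v\mathbb EK_{vv}\le N/\lambda$ and $\mathbb EK_{vv}\ge\beta+1+\deg(v)/2$.*
- *(b) If $D=I$, the entries $K_{vv}\sim\mathrm{Gamma}(\beta+1+\deg(v)/2)$ are independent of each other and of $R=(K_{uv}/\sqrt{K_{uu}K_{vv}})_{u,v}$.*
- *(c) $\mathcal I_{\mathcal G}(\beta,D)\le(2N/\lambda)^N$.*
- *(d) $K\preceq\chi\operatorname{diag}(K)$.*
- *(e) If $Y\ge0$ is a linear function of $K$, then $\mathbb P(Y\ge\mathbb EY)\ge1/e$ and $\mathbb P(Y>t\,\mathbb EY)\le e^{1-t}$.*

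*Proof.* Part (a) follows from homogeneity, $D\succeq\lambda I$ and (2). Part (b) follows by changing variables to $R$ and the diagonal.

For (c), the bounds $\det K\le\prod_vK_{vv}$ and $|K_{uv}|\le\sqrt{K_{uu}K_{vv}}$ give
$$\mathcal I_{\mathcal G}(\beta,D)\le\lambda^{-N}2^{|\mathcal E|}\prod_v\Gamma\big(\beta+1+\tfrac12\deg(v)\big).$$
The arguments of the gamma functions sum to $N$, and $\Gamma(x)\le x^x$ for $x\ge1$.

For (d), split a vector according to the colour classes and apply Cauchy–Schwarz.

In (e), $Y$ is log-concave, and the first claim is Grünbaum's inequality [14, Lemma 5.4]. If $\mathbb P(Y>x)=e^{-l}$, log-concavity of the tail gives $\mathbb EY\ge\int_0^xe^{-ly/x}\mathrm dy\ge x/(1+l)$. This is the second claim. ∎

### 2.3 Triangular maps

A Borel map $\Phi$ from an open convex subset of $\mathbb R^n$ to $\mathbb R^n$ is *triangular* if each $\Phi_i$ depends only on $x_1,\dots,x_i$ and increases with $x_i$. For every Borel function $F\ge0$,
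$$\int F(\Phi(x))\prod_i\partial_i\Phi_i(x)\,\mathrm dx\le\int F(y)\,\mathrm dy .\tag{4}$$
This holds for increasing functions of one variable, and the general case follows by integrating over $x_n,\dots,x_1$ in turn.

Let $\nu$ be a log-concave density, positive on an open convex set, and let $\mu$ be bounded above and below by positive multiples of such a density. The *Knothe–Rosenblatt map* $T$ from $\mu$ to $\nu$ matches their successive conditional distribution functions [3]. It is triangular. Almost everywhere, $\partial_iT_i$ is the ratio of the $i$th conditional densities, so
$$\prod_i\partial_iT_i(x)=\mu(x)/\nu(T(x)).\tag{5}$$

### 2.4 The sampler

Choose weights $a_v\ge\beta$ and put $A=\operatorname{diag}(a_v)$. The sampler is a jump process in continuous time. Row $v$ is updated at rate
$$c_v(K)=a_v\big(\Sigma_{vv}+1/\beta\big)=a_v(1/s+1/\beta)\ge1 .$$
An update keeps $K_{-v}$ and draws $k$ as in (2). Independently, it draws $s$ from $\mathrm{Gamma}(\beta)$ or $\mathrm{Gamma}(\beta+1)$, each with probability $\frac12$. It then sets $K_{vv}=s+k^{\mathsf T}Bk$.

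We start from $I+Z$, where the $d$ free entries of $Z$ are independent and uniform on $[-\frac1{2p},\frac1{2p}]$, and return the state at time $4r$. The weights are
$$a_v=300\big(\beta+r(\Delta+1)\big)\ \text{ in Theorem 1.1(1)},\qquad a_v=24\chi rm_v\ \text{ in Theorem 1.1(2)}.$$

Let $P_v$ be the law of the new row given $K_{-v}$. Since $\mathbb E_\Pi[c_v\mid K_{-v}]=2a_v/\beta$, we have
$$c_v\,\Pi(\cdot\mid K_{-v})=(2a_v/\beta)\,P_v .$$
The jump rates therefore satisfy detailed balance with respect to $\Pi$. The total rate is $\Pi$-integrable, so the embedded jump chain has a finite invariant measure and returns infinitely often to sets of bounded rate. Hence the process does not explode from any absolutely continuous initial law, and it is $\Pi$-reversible.

Write $\operatorname{Ent}_P(f)=\mathbb E_P[f\log f]-\mathbb E_Pf\log\mathbb E_Pf$, and define
$$\mathcal H_v(f)=\frac{2a_v}\beta\,\mathbb E_\Pi\operatorname{Ent}_{P_v}(f),\qquad\mathcal H(f)=\sum_v\mathcal H_v(f).$$
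For $\mu=f\Pi$, the variational formula for entropy gives
$$\mathcal H_v(f)\ge\mathbb E_\mu[c_v\varphi]\qquad\text{whenever }\mathbb E_{P_v}e^\varphi\le1\text{ for almost every }K_{-v}.\tag{6}$$

## 3 Bounding the entropy using triangular transport

The following inequality has no dimension-dependent factor in front of $\mathcal H$. The graph enters only through an upper bound on a typical sample.

**Theorem 3.1.** *Let $0<\tau\le\frac12$, and suppose that $\Pi(12K\preceq A)\ge e^{-\tau^2}$. Let $\mu=f\Pi$ be a probability measure with $f$ bounded away from $0$ and $\infty$. Then*
$$\mathrm{KL}(\mu\|\Pi)\le4\mathcal H(f)+\tau\big(2+48\,\mathbb E_\mu(\operatorname{tr}K)^2\big).$$

*Proof.* **Step 1: the transport.** Let $\nu$ be $\Pi$ conditioned on $12K\prec A$, and let $\eta=-\log\Pi(12K\prec A)\le\tau^2$. Order the coordinates with *all off-diagonal entries first*, and let $T$ be the Knothe–Rosenblatt map from $\mu$ to $\nu$.

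Put $K'=T(K)$ and $U=K'-K$. The off-diagonal entries of $U$ depend only on the off-diagonal entries of $K$. Write $j_{uv}=\partial K'_{uv}/\partial K_{uv}$, and let $J$ be the product of these $d$ derivatives. By (5),
$$\log f(K)=\log J+\eta+\beta\log\det(\Sigma K')-\operatorname{tr}(DU).\tag{7}$$

Fix $v$ and abbreviate $a=a_v$ and $c=c_v$. Put
$$y=(U_{uv})_{u\in\mathcal N(v)},\qquad z=U_{vv}-k^{\mathsf T}By .$$
From (3),
$$(\Sigma U)_{vv}=z/s,\qquad(U\Sigma U)_{vv}=y^{\mathsf T}By+z^2/s .\tag{8}$$
We now construct two test functions for (6).

**Step 2: moving $k$.** Hold $K_{-v}$ and $s$ fixed, so that $c$ is fixed. The map $k\mapsto k+y/(2c)$ is triangular, since $c\ge1$ and $y$ does not depend on $K_{vv}$. Let $\gamma(k)=\exp(-k^{\mathsf T}Bk-2k^{\mathsf T}D_v)$. By (4), the function
$$\varphi_v=\log\frac{\gamma(k+y/(2c))}{\gamma(k)}+\sum_{u\in\mathcal N(v)}\log\Big(1+\frac{j_{uv}-1}{2c}\Big)$$
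satisfies $\mathbb E_{P_v}e^{\varphi_v}\le1$. Using $\log(1-\theta+\theta j)\ge\theta\log j$ for $\theta\in[0,1]$, and $c\ge a/\beta$, we get
$$c\varphi_v\ge\frac12\sum_{u\in\mathcal N(v)}\log j_{uv}-k^{\mathsf T}By-y^{\mathsf T}D_v-\frac\beta a\,y^{\mathsf T}By .\tag{9}$$

**Step 3: moving $s$.** Hold $K_{-v}$ and $k$ fixed. Then $y$ is fixed and $\partial z/\partial s=j_{vv}-1$. Introduce the coordinate
$$\sigma=\Psi(s)=a(\log s+s/\beta),$$
which maps $(0,\infty)$ onto $\mathbb R$ and has $\Psi'=c$. Under $P_v$, the density of $\sigma$ is proportional to $e^{\ell(\sigma)}$, where $\ell(\Psi(s))=\beta\log s-s$.

The map $s\mapsto\Psi(s)+z(s)$ is increasing, because $c\ge1$ and $K'_{vv}$ increases with $s$. By (4), the function
$$\psi_v=\ell(\sigma+z)-\ell(\sigma)+\log\Big(1+\frac{j_{vv}-1}c\Big)$$
satisfies $\mathbb E_{P_v}e^{\psi_v}\le1$.

We have
$$\ell'(\sigma)=\frac{\beta/s-1}c=\frac\beta a\cdot\frac{\beta-s}{\beta+s}.$$
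If $\tilde s=\Psi^{-1}(\sigma+x)$, then $|\tilde s-s|\le\beta|x|/a$. With $c$ evaluated at $s$, it follows that
$$c\,|\ell'(\sigma+x)-\ell'(\sigma)|=\frac{2\beta|s-\tilde s|}{s(\beta+\tilde s)}\le\frac{2\beta|x|}{as}.$$
Integrating over $x$ between $0$ and $z$ gives
$$c\psi_v\ge\log j_{vv}+\Big(\frac\beta s-1\Big)z-\frac\beta a\cdot\frac{z^2}s .\tag{10}$$

**Step 4: summing over rows.** Note that $z+k^{\mathsf T}By+y^{\mathsf T}D_v=(DU)_{vv}$, and that each edge belongs to two rows. Adding (9) and (10), and using (8), gives
$$\sum_vc_v(\varphi_v+\psi_v)\ge\log J+\beta\operatorname{tr}(\Sigma U)-\operatorname{tr}(DU)-\beta\operatorname{tr}(A^{-1}U\Sigma U).$$

Diagonalise $K$ and $K'$ simultaneously, as $K=\sum_iw_iw_i^{\mathsf T}$ and $K'=\sum_ix_iw_iw_i^{\mathsf T}$ with $x_i>0$. Put $\alpha_i=w_i^{\mathsf T}A^{-1}w_i$. Since $12K'\preceq A$,
$$x_i\alpha_i\le\tfrac1{12},\qquad\sum_i\alpha_i=\kappa:=\operatorname{tr}(A^{-1}K).$$
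Substituting (7), we obtain
$$\sum_vc_v(\varphi_v+\psi_v)\ge\log f-\eta+\beta\sum_i\big[x_i-1-\log x_i-(x_i-1)^2\alpha_i\big].\tag{11}$$
The terms with $x_i\ge1$ are nonnegative, because $x-1-\log x\ge(x-1)^2/(2x)$ for $x\ge1$.

**Step 5: the terms with $x_i<1$.** We control these by displacement convexity [15]. Define
$$g(x)=\log\big(\tau+(1-\tau)x\big)-(1-\tau)\log x\ge0 .$$
The map $K\mapsto\tau K+(1-\tau)K'$ is triangular, with Jacobian at least $J^{1-\tau}$. Apply (4) with $F=\Pi$, and substitute $J=\mu(K)/\nu(K')$. This gives
$$\mathbb E_\mu\exp\Big(\beta\sum_ig(x_i)-\tau\log f-(1-\tau)\eta\Big)\le1 .$$
By Jensen's inequality,
$$\beta\,\mathbb E_\mu\sum_ig(x_i)\le\tau\,\mathrm{KL}(\mu\|\Pi)+(1-\tau)\eta .\tag{12}$$

In terms of $\xi=1/x$, we have $g=\log(1-\tau+\tau\xi)-\tau\log\xi$, and
$$\frac{\mathrm dg}{\mathrm d\xi}=\frac{\tau(1-\tau)(\xi-1)}{\xi(1-\tau+\tau\xi)} .$$
This derivative is nonnegative for $\xi\ge1$, and at least $\tau(\xi-1)/(3\xi)$ for $1\le\xi\le1/\tau$. Therefore
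$$g(x)\ge\frac{\tau(1-x)^2}{6x}\quad(\tau\le x\le1),\qquad g(x)\ge g(\tau)\ge\frac1{24}\quad(x<\tau).$$

If $\tau\le x_i<1$, then $(x_i-1)^2\alpha_i\le g(x_i)/(2\tau)$. The terms with $x_i<\tau$, if there are any, satisfy
$$\sum_{x_i<\tau}(x_i-1)^2\alpha_i\le\kappa\le12\tau\kappa^2+\frac1{48\tau}\le12\tau\kappa^2+\frac1{2\tau}\sum_{x_i<\tau}g(x_i).$$
The sum in (11) is thus at least $-12\tau\kappa^2-\sum_ig(x_i)/(2\tau)$.

Take expectations in (11), using (6) twice for each $v$, and apply (12):
$$2\mathcal H(f)\ge\frac12\mathrm{KL}(\mu\|\Pi)-\frac{1+\tau}{2\tau}\eta-12\beta\tau\,\mathbb E_\mu\kappa^2 .$$
The theorem follows from $\eta\le\tau^2$ and $\beta\kappa^2\le(\operatorname{tr}K)^2/\beta\le2(\operatorname{tr}K)^2$. ∎

## 4 The mixing time

### 4.1 From entropy to running time

Let $\mu_t=f_t\Pi$ be the law of the jump process at time $t$.

**Proposition 4.1.**

- *(a) Let $M\ge N$ and $r'\ge16+4\log(M/(\lambda\varepsilon))$. If $f_0\le e^M$ and $\Pi(12K\preceq A)\ge1-e^{-r'}$, then $\mu_{4r'}$ is within total variation distance $\varepsilon$ of $\Pi$.*
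- *(b) For any weights $a_v\ge\beta$, the expected number of updates up to time $t$ is at most*
$$\big(\mathrm{KL}(\mu_0\|\Pi)+202\,t\operatorname{tr}A\big)/\beta .$$

*Proof.* We may assume that $f_0$ is bounded away from $0$ and $\infty$. Indeed, both the law at time $t$ and the expected number of updates are linear in $f_0$, so the general case follows by truncating $f_0$ and mixing with $\Pi$.

By reversibility, $f_t$ obeys the same bounds as $f_0$. Since the total rate is integrable, we may differentiate under the integral:
$$-\frac{\mathrm d}{\mathrm dt}\mathrm{KL}(\mu_t\|\Pi)=\sum_v\frac{2a_v}\beta\,\mathbb E_\Pi\operatorname{Cov}_{P_v}(f_t,\log f_t)\ge\mathcal H(f_t).\tag{13}$$
The inequality is Jensen's.

(a) For $X=\operatorname{tr}(KD)$, Lemma 2.1(a) gives $\mathbb E_{\mu_t}e^{X/2}\le e^M2^N$. Since $(X+2)^2$ is a concave function of $e^{X/2}$, it follows that $\mathbb E_{\mu_t}(\operatorname{tr}K)^2\le36M^2/\lambda^2$.

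Take $\tau=\varepsilon^2\lambda^2/(1730M^2)$. Then $e^{-r'}\le\tau^2/2$, so Theorem 3.1 applies and gives $\mathrm{KL}(\mu_t\|\Pi)\le4\mathcal H(f_t)+\varepsilon^2$. By (13),
$$\mathrm{KL}(\mu_{4r'}\|\Pi)\le e^{-r'}M+\varepsilon^2\le2\varepsilon^2 .$$
Pinsker's inequality completes the proof of (a).

(b) Let $S=\{s_v<\beta/100\}$. The Chernoff bound for gamma variables gives $P_v(S)\le e^{-3.6\beta}$. Hence
$$\log\mathbb E_{P_v}e^{2\beta\mathbf 1_S}\le e^{-1.6\beta}\le\beta .$$
Apply (6) with $\varphi=2\beta\mathbf 1_S-\beta$. Outside $S$ we have $c_v\le101a_v/\beta$, so
$$\mathcal H_v(f_t)\ge\beta\,\mathbb E_{\mu_t}c_v-202a_v .$$
Sum over $v$ and integrate over time. By (13), the integral of $\mathcal H(f_t)$ is at most $\mathrm{KL}(\mu_0\|\Pi)$. ∎

### 4.2 Choosing the weights

For $D=I$ we need a bound on the norm of a typical sample. Its proof is in Appendix A.1.

**Lemma 4.2.** *Let $D=I$ and let $r\ge\max(2,\log p)$ be an integer. Then*
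$$\Pi\big(\|K\|>23(\beta+r(\Delta+1))\big)\le e^{-r}.$$

*Proof of Theorem 1.1.* The initial matrix lies between $\frac12I$ and $\frac32I$, and has Lebesgue density $p^d$. By Lemma 2.1(c),
$$f_0\le p^d\,2^{p\beta}e^{3p/2}(2N/\lambda)^N\le e^M,\qquad M=N\log(9N^2/\lambda).$$
Our choice of $r$ gives $r\ge16+4\log(M/(\lambda\varepsilon))$ and $M\le Nr$.

We next check that $\Pi(12K\preceq A)\ge1-e^{-r}$. In case 1, this is Lemma 4.2. In case 2, Lemma 2.1(e) shows that $K_{vv}\le2rm_v$ for all $v$, except with probability $pe^{1-2r}\le e^{-r}$. Lemma 2.1(d) then gives $12K\preceq A$.

Proposition 4.1 yields the required accuracy, with at most $r(N+808\operatorname{tr}A)/\beta$ updates in expectation. In both cases $N\le\operatorname{tr}A$, and the stated bounds follow. ∎

## 5 Evaluating the normalising constant

We use path sampling [7], starting from a large shape parameter, where the constant is known accurately.

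### 5.1 Two lemmas

**Lemma 5.1.** *For $b\ge\frac12$,*
$$1\le\frac{\mathcal I_{\mathcal G}(b,I)}{\Gamma(b+1)^p(\pi b)^{|\mathcal E|/2}}\le\Big(1+\frac pb\Big)^{|\mathcal E|/2}.$$

*Proof.* Integrating out row $v$ gives
$$\mathcal I_{\mathcal G}(b,I)=\Gamma(b+1)\,\pi^{\deg(v)/2}\,\mathcal I_{\mathcal G-v}(b,I)\;\mathbb E\det(B)^{-1/2},$$
where the expectation is under the $(\mathcal G-v)$-Wishart law. By Hadamard's inequality, $\det(B)^{-1}$ lies between $\prod_us_u$ and $\prod_uK_{uu}$. Here the products run over $\mathcal N(v)$, and $s_u$ refers to the smaller matrix.

Jensen's inequality and $\mathbb E\log s_u\ge\log b$ show that the expectation is at least $b^{\deg(v)/2}$. By Lemma 2.1(b), it is at most $(b+p)^{\deg(v)/2}$. Now induct on the number of vertices. ∎

The next lemma uses the convexity of a log partition function, as is usual in annealing [20].

**Lemma 5.2.** *For $t\in[t_0,t_*]$, let $\Pi_t=e^{-tH}\rho/Z(t)$, where $H\ge0$ and $t\,\mathbb E_{\Pi_t}H\le L$ for some $L\ge1$. Put $l=\log(t_*/t_0)$, and let $t_0<\dots<t_m=t_*$ be a geometric grid with $m\ge2lL$. Independently for each $j$, draw $t$ uniformly from $[t_j,t_{j+1}]$ and then draw $K_j\sim\Pi_t$. Then*
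$$S=\sum_{j<m}(t_{j+1}-t_j)H(K_j)$$
*has mean $\log(Z(t_0)/Z(t_*))$ and variance at most $4lL(1+2l)/m$. Moreover, $\Pi_t\le e\,\Pi_{t_j}$ for $t\in[t_j,t_{j+1}]$.*

*Proof.* Let $h(t)=\mathbb E_{\Pi_t}H=-(\log Z)'(t)$, so that $h'(t)=-\operatorname{Var}_{\Pi_t}H$. The formula for the mean is immediate.

Write the grid ratio as $1+\gamma$, where $\gamma\le2l/m\le1/L$. Put $\omega_j=\gamma t_j\big(h(t_j)-h(t_{j+1})\big)\in[0,1]$. By the law of total variance, the $j$th summand has variance at most $\omega_j+\omega_j^2\le2\omega_j$. Summation by parts gives $\sum_j\omega_j\le\gamma L(1+m\gamma)$, which proves the variance bound.

Finally, $\Pi_t/\Pi_{t_j}\le Z(t_j)/Z(t)\le(1+\gamma)^L\le e$. ∎

Adding a constant to $H$ shifts $S$ and its target equally, so $H$ need only be known up to a constant.

### 5.2 Proof of Theorem 1.2

Let $b=10pd/\varepsilon$, $t_0=\lambda\varepsilon/(20dp)$ and $D_t=\lambda I+t(D-\lambda I)$. We follow three paths of parameters:

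- (P1) $(t,tI)$ for $\frac12\le t\le b$;
- (P2) $(\frac12,D_t)$ for $t_0\le t\le1$;
- (P3) $(t,tD)$ for $\frac12\le t\le\beta$.

**The paths satisfy Lemma 5.2.** On (P3), take $H=\operatorname{tr}(KD)-\log\det K$ minus its minimum. This function is convex and vanishes at its minimiser. Contracting the cone towards that point by the factor $t/t'$ shows that $Z(t')\ge(t/t')^dZ(t)$ for $t'\ge t$. Hence $t\,\mathbb EH\le d$. The same argument covers (P1).

On (P2), take $H=\operatorname{tr}(K(D-\lambda I))$. Then $t\,\mathbb EH\le\mathbb E\operatorname{tr}(KD_t)=p/2+d\le2d$.

**Accuracy with exact samples.** The endpoints of the paths are linked by the identity
$$\mathcal I_{\mathcal G}(\beta,tD)=t^{-p\beta-d}\,\mathcal I_{\mathcal G}(\beta,D).$$
Lemma 5.1 determines $\log\mathcal I_{\mathcal G}(b,I)$ to within $\varepsilon/20$. Since $\lambda I\preceq D_{t_0}\preceq\lambda(1+t_0p/\lambda)I$, replacing $D_{t_0}$ by $\lambda I$ changes the logarithm of the constant by at most $\varepsilon/10$. It also shows that the density at the start of (P2) is at most $e$ times the density at $(\frac12,\lambda I)$.

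With $m=\tilde O(d/\varepsilon^2)$ grid points on each path, the three estimators have total variance at most $\varepsilon^2/100$. By Chebyshev's inequality, the overall error is below $\varepsilon$ with probability at least $0.96$.

**Obtaining the bounds $m_v$.** At each grid point $t_j$, draw $O(\log(pm))$ extra samples, and let $\hat m_v$ be the largest value of $K_{vv}$ among them. By Lemma 2.1(e), with probability at least $0.99$ we have $\hat m_v\ge\mathbb E_{\Pi_{t_j}}K_{vv}$ at all grid points and for all $v$. By the last claim of Lemma 5.2, $e\hat m_v$ then bounds the mean throughout $[t_j,t_{j+1}]$, including at the next grid point.

Lemma 2.1(b) supplies bounds at the start of (P1) and (P2). The start of (P3) is a rescaling of the end of (P2).

**Cost.** After rescaling to unit diagonal, every scale matrix on the paths has smallest eigenvalue at least $\lambda$. Between consecutive grid points, the shape parameter and the diagonal of the scale matrix change by a factor of at most $2$. By Lemma 2.1(a), the rescaled bounds have expected sum $\tilde O(N/\lambda)$, with $N$ evaluated at the current shape $\beta$. Since $N/\beta\le3d$, Theorem 1.1(2) produces each sample with $\tilde O(\chi d/\lambda)$ expected updates.

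There are $\tilde O(d/\varepsilon^2)$ samples in total. Choose the accuracy of each so that, as long as the bounds are valid, the whole run can be coupled to a run with exact samples except with probability $0.01$. Abort if the cost exceeds a large constant times the expected bound. The success probability remains above $\frac34$.

If $D=I$, use only the path $(t,tI)$ from $\beta$ to $\max(b,\beta)$, together with Theorem 1.1(1). ∎

### 5.3 The ratio for one edge, $D=I$

**Corollary 5.3.** *For any edge $uv$ of $\mathcal G$, the ratio $\mathcal I_{\mathcal G-uv}(\beta,I)/\mathcal I_{\mathcal G}(\beta,I)$ can be estimated to relative error $\varepsilon$, with probability at least $\frac34$, using $\tilde O(p(\Delta+1)^2/\varepsilon^2)$ expected row updates.*

*Proof.* Integrating out row $v$ shows that the ratio equals $\mathbb E_\Pi W$, where $W=(\pi(B^{-1})_{uu})^{-1/2}$ is the conditional density of $K_{uv}$ at zero. Section 2.1 gives $s_u\le(B^{-1})_{uu}\le K_{uu}$. Hence
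$$\mathbb EW^2\le\frac1{\pi\beta},\qquad(\mathbb EW)^2\ge\frac1{\pi(\beta+1+\Delta/2)} .$$
Thus $\mathbb EW^2\le(\Delta+3)(\mathbb EW)^2$. Average $W$ over $O((\Delta+1)/\varepsilon^2)$ samples from Theorem 1.1(1). ∎

## 6 Exact sampling

The first ingredient is a kernel that mixes from every starting point. The proof is in Appendix A.2.

**Lemma 6.1.** *For $\varepsilon\in(0,\frac12)$, there is a Markov kernel $Q$ with $\Pi Q=\Pi$ such that $Q(K,\cdot)$ is within total variation distance $\varepsilon$ of $\Pi$ for every $K$. The expected cost of a draw is polynomial in $p$, $\beta$, $1/\lambda$ and $\log(1/\varepsilon)$, uniformly in $K$.*

The second is Huber's Bernoulli factory [8]. Given $\zeta>0$ and a coin of unknown bias $q$ with $2q\le1-\zeta$, it produces a coin of bias exactly $2q$ using $O(1/\zeta)$ expected flips. Such factories were used for perfect simulation from uniformly ergodic chains in [11]. The division of coins below goes back to [17].

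**Lemma 6.2.** *Let $w$ take values in $[0,1]$, with $\bar w=\mathbb E_\Pi w\ge w_0>0$, and let $0<\theta\le\frac14$. Given one exact sample $X\sim\Pi$, there is a procedure that fails with probability at most $2\theta$. Conditionally on success, its output has law exactly $w\Pi/\bar w$. It uses $O(1/(\theta w_0^2))$ expected draws from the kernel $Q$ with $\varepsilon=\theta w_0/4$.*

*Proof.* Let $q(x)=\int w(y)\,Q(x,\mathrm dy)$. Then $|q(x)-\bar w|\le\theta\bar w/4$ for every $x$. One draw from $Q$ suffices to flip a coin of bias $q_0=q(I)$ or $q_1=(1-\theta)q(X)$, and $q_0-q_1\ge\theta w_0/2$.

Apply the factory to a coin of bias $(1-q_0+q_1)/2$ and negate the result. This gives a coin of bias $q_0-q_1$ at expected cost $O(1/(\theta w_0))$.

Now repeatedly choose between the $q_1$-coin and the $(q_0-q_1)$-coin with equal probability, and flip the chosen one, until heads appears. This takes $2/q_0=O(1/w_0)$ rounds in expectation. Declare success if the heads came from the $q_1$-coin, which happens with probability $q_1/q_0\ge1-2\theta$.

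On success, draw $Y\sim Q(X,\cdot)$ and accept it with probability $w(Y)$, repeating until acceptance. The joint law of $(X,Y)$ on success is proportional to
$$\Pi(\mathrm dx)\,q(x)\cdot\frac{Q(x,\mathrm dy)\,w(y)}{q(x)} .$$
Since $\Pi Q=\Pi$, the marginal law of $Y$ is $w\Pi/\bar w$. ∎

*Proof of Theorem 1.3.* Begin with the empty graph and scale $I$, where $K$ is diagonal with independent gamma entries. We first add the edges and then change the scale.

**Adding an edge $uv$.** Let $B'$ be the matrix $B$ of row $v$ in the enlarged graph, and let $C=(B'^{-1})_{uu}=\det B/\det B'$. Integrating out row $v$ shows that the new marginal law of $K_{-v}$ is the old one reweighted by $\sqrt C$.

Write $\sqrt C=\sqrt{K_{uu}}\,w$. Then $w$ depends only on $R_{-v}$, and $s_u/K_{uu}\le w^2\le1$. By (2), $s_u/K_{uu}$ is a beta variable with mean
$$\frac{\beta+1}{\beta+1+\deg(u)/2}\ge\frac1p .$$
So $\bar w\ge1/p$, and we can apply Lemma 6.2 with this $w$.

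By Lemma 2.1(b), the remaining factor $\sqrt{K_{uu}}$ only raises the shape of $K_{uu}$ by $\frac12$. We therefore rescale row and column $u$ so that $K_{uu}$ is a fresh gamma variable of the new shape. Finally, we redraw row $v$ from (2) in the enlarged graph. The result is an exact sample for that graph.

**Changing the scale.** Dividing by $\lambda$ gives an exact sample with scale $\lambda I$. We move along $D_t=\lambda I+t(D-\lambda I)$, $0\le t\le1$, in $m=\lceil Np/\lambda\rceil$ equal steps. Each step is a reweighting by
$$w=\exp\big(-\operatorname{tr}(K(D-\lambda I))/m\big)\le1 .$$
Since $D\preceq pI$ and $\mathbb E\operatorname{tr}K\le N/\lambda$ along the path, Jensen's inequality gives $\bar w\ge1/e$. Lemma 6.2 applies again, after rescaling $D_t$ to unit diagonal.

Take $w_0=1/(3p)$ and $\theta=1/(4(|\mathcal E|+m))$, and restart from the empty graph after any failure. Each attempt succeeds with probability at least $\frac12$ and has polynomial expected cost. The output of the first successful attempt has law exactly $\Pi$. ∎

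## 7 Conclusions

A simple change to the row-wise Gibbs sampler gives near-linear mixing for the standard $\mathcal G$-Wishart prior on sparse graphs, whatever their fill-in. It also leads to estimates of the normalising constant with guaranteed accuracy, and to exact samples, on every graph. In an exchange algorithm run for $T$ steps, using Theorem 1.1 in place of exact prior draws changes the law of the whole run by at most $T\varepsilon$, at a cost only polylogarithmic in $1/\varepsilon$.

The results have limits. We have not treated $\delta<3$ or the effect of rounding errors, and the numerical constants are not optimised. The exact sampler is polynomial but not near-linear. Our bounds for general $D$ are polynomial in $1/\lambda$, so general log-concave methods may be preferable for nearly singular scale matrices. It remains open whether the ordinary row-wise Gibbs sampler mixes equally fast. We make no claim about the mixing of chains on the space of graphs.

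## A Technical proofs

### A.1 Proof of Lemma 4.2

We adapt the integration-by-parts proof of the matrix Khintchine inequality [22] to rows that are only conditionally Gaussian.

Let $Y=K-\operatorname{diag}(K)$. Let $C_v$ be the matrix $B^{-1}$ of row $v$, padded with zeros to size $p\times p$. It is supported on $\mathcal N(v)$ and satisfies $0\preceq C_v\preceq\|K\|I$. Given $K_{-v}$, column $v$ of $Y$ is centred Gaussian with covariance $C_v/2$. Integrating by parts in
$$\operatorname{tr}Y^{2r}=\sum_v\sum_uY_{uv}(Y^{2r-1})_{uv}$$
gives
$$\mathbb E\operatorname{tr}Y^{2r}=\frac12\sum_{a+b=2r-2}\mathbb E\sum_v\Big[\operatorname{tr}(C_vY^a)(Y^b)_{vv}+(Y^aC_vY^b)_{vv}\Big].\tag{14}$$

Let $y_i$ be the eigenvalues of $Y$, with orthonormal eigenvectors $\xi_i$, and put
$$w_{ij}=\sum_v(\xi_i^{\mathsf T}C_v\xi_i)\,\xi_j(v)^2\ge0 .$$
Each vertex lies in at most $\Delta$ neighbourhoods, and $\operatorname{tr}C_v\le\Delta\|K\|$. Hence all row and column sums of $(w_{ij})$ are at most $\Delta\|K\|$.

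Summed over $v$, the first term in the bracket of (14) is $\sum_{i,j}y_i^ay_j^bw_{ij}$. By Cauchy–Schwarz, the second is at most $\sum_{i,j}|y_i|^a|y_j|^b(w_{ij}+w_{ji})/2$. By Young's inequality, each is at most $\Delta\|K\|\operatorname{tr}Y^{2r-2}$. Therefore
$$\mathbb E\operatorname{tr}Y^{2r}\le2r\Delta\,\mathbb E\big[\|K\|\operatorname{tr}Y^{2r-2}\big].$$

Put $x=(\mathbb E\operatorname{tr}Y^{2r})^{1/(2r)}$ and $m=(\mathbb E\max_vK_{vv}^r)^{1/r}$. Since $p^{1/r}\le e$, Lemma 2.1(b) gives $m\le e(\beta+\Delta/2+r)$. Moreover,
$$(\mathbb E\|K\|^r)^{1/r}\le x+m,\qquad\operatorname{tr}Y^{2r-2}\le e\,(\operatorname{tr}Y^{2r})^{1-1/r}.$$
Hölder's inequality now yields $x^2\le2er\Delta(x+m)$, so $x\le2er\Delta+m$. By Markov's inequality, except with probability $e^{-r}$,
$$\|K\|\le e(2er\Delta+2m)\le23\big(\beta+r(\Delta+1)\big).$$
∎

### A.2 Proof of Lemma 6.1

The kernel $Q$ consists of three operations, each of which preserves $\Pi$.

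1. Rescale $K$ so that $\operatorname{tr}(KD)$ is a fresh $\mathrm{Gamma}(N)$ variable.
2. For $v=1,\dots,p$, redraw row $v$ from (2).
3. Run the jump process for a time specified below.

Let $\mu$ be the law after the second operation, and put $l=\log(2N/\lambda)>1$. We first show that, whatever the starting point,
$$\mathrm{KL}(\mu\|\Pi)\le4pNl .\tag{15}$$

By completing the square in (1), redrawing row $v$ raises $\mathbb E\operatorname{tr}(KD)$ by at most $\beta+1+\deg(v)/2$. Hence $\mathbb E\operatorname{tr}(KD)\le2N$ throughout the sweep, and $\mathbb E\log K_{vv}\le l$. Also $\mathbb E\log s>0$ for $s\sim\mathrm{Gamma}(\beta+1)$, since $\beta\ge\frac12$.

Just after row $u$ is drawn, $\Sigma_{uu}=1/s_u$. By (3) and Cauchy–Schwarz, a later update of row $v$ multiplies $\Sigma_{uu}$ by at most $1+k^{\mathsf T}Bk/s=K_{vv}/s$, evaluated at the new row. Consequently,
$$\mathbb E\log\Sigma_{uu}\le pl\tag{16}$$
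at all stages of the sweep after row $u$ has been drawn.

Step $v$ fixes the final values of $K_{vv}$ and of $K_{uv}$ for $u$ in $S=\{u\in\mathcal N(v):u<v\}$. Given the past, these off-diagonal entries are Gaussian with covariance $\frac12B^{-1}[S]\succeq\frac12B[S]^{-1}$. By Hadamard's inequality, their differential entropy is at least $-\frac12\sum_{u\in S}\log\Sigma_{uu}$, with $\Sigma$ taken just before the step.

Given the past and $k$, the entry $K_{vv}$ has density at most $1$, and so nonnegative entropy. By the chain rule and (16), the differential entropy of $\mu$ is at least $-|\mathcal E|pl/2$.

On the other hand, $\det\Sigma\le\prod_u\Sigma_{uu}$, so (16) and Lemma 2.1(c) give
$$\mathbb E_\mu[-\log\Pi(K)]\le2N+\beta p^2l+Nl .$$
Together, these bounds prove (15).

Let $f=\mathrm d\mu/\mathrm d\Pi$ and $M=2(4pNl+1)/\varepsilon$. Since $\mathbb E_\mu\log^+f\le\mathrm{KL}(\mu\|\Pi)+1$, we have $\mu(\log f>M)\le\varepsilon/2$. Conditioned on the complementary event, $\mu$ has density at most $e^{M+1}$ with respect to $\Pi$.

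Take
$$r'=16+4\log\frac{2(M+1)}{\lambda\varepsilon},\qquad a_v=\frac{12(r'+1)N}\lambda ,$$
and run the jump process for time $4r'$. Since $\|K\|\le\operatorname{tr}(KD)/\lambda$, Lemma 2.1(e) gives $\Pi(12K\preceq A)\ge1-e^{-r'}$. Proposition 4.1(a), with accuracy $\varepsilon/2$, bounds the total error by $\varepsilon$. Proposition 4.1(b) and (15) bound the expected cost. ∎
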